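\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\sph}{\hat{\mathbb{C}}}
\newcommand{\RT}{\mathscr{T}}
\newcommand{\RV}{\mathscr{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}_{d,\mathrm{fm}}}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\area}{area}

\title[Quasi post-critically finite degenerations]{Quasi post-critically finite degenerations without quasi-invariant trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luo proved that a quasi post-critically finite degeneration of hyperbolic rational maps with connected Julia sets subconverges to a geometrically finite rational map on a finite tree of Riemann spheres. He also proved that it is bounded in moduli space when the Julia sets are Sierpinski carpets. We give short, self-contained proofs of both theorems. The first is reduced to counting zeros of polynomials, and the second to shortening curves by pulling them back.
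\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
A hyperbolic component of rational maps may be unbounded in moduli space. McMullen conjectured that this never happens when the Julia set is a Sierpinski carpet \cite{McM95}. In \cite{LuoII}, Luo studied sequences in a component whose critical orbits close up to within a bounded hyperbolic distance. This paper gives new proofs of two of his results, with the same hypotheses and conclusions:
\begin{itemize}
\item (Theorem \ref{thm:limit}: The limit.) Such a sequence subconverges to a geometrically finite map on a finite tree of spheres.
\item (Theorem \ref{thm:carpet}: The carpet case.) For Sierpinski carpet Julia sets, it subconverges in moduli space.
\end{itemize}
The first is the structure theorem on which \cite{LuoII} is built. The other applications given there, a double limit theorem and a result on matings, are not treated here.

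\subsection*{Statement of results}
Fix $d\geq 2$. Let $\M$ be the space of M\"obius conjugacy classes of degree $d$ rational maps with an ordered list of their $d+1$ fixed points. For a given map, let $\rho(x,y)$ be the hyperbolic distance (of curvature $-1$) if $x$ and $y$ lie in the same Fatou component, and $\infty$ otherwise.

Let $\mathcal H\subseteq\M$ be a hyperbolic component with connected Julia set. A sequence $[f_n]\in\mathcal H$ is \emph{quasi post-critically finite} if its critical points can be labeled $c_{i,n}$, $1\le i\le 2d-2$, so that
\begin{equation}\label{eq:qpcf}
\sup_n\ \rho\bigl(f_n^{l_i}(c_{i,n}),\,f_n^{l_i+q_i}(c_{i,n})\bigr)<\infty
\end{equation}
for some integers $l_i\geq0$ and $q_i\geq1$. It is a \emph{degeneration} if it also leaves every compact subset of $\mathcal H$.

We use the terminology of \cite{LuoII}. A \emph{tree of Riemann spheres} is a finite tree $\RT$ with, for each vertex $a\in\RV$, a sphere $\sph_a$ and an injection $\xi_a$ from the set of directions at $a$ into $\sph_a$. The image $\Xi_a$ of $\xi_a$ is the \emph{singular set}.

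A \emph{rational map} $(F,R)$ on it consists of a continuous map $F:(\RT,\RV)\to(\RT,\RV)$, injective on edges, and non-constant rational maps $R_a:\sph_a\to\sph_{F(a)}$ with $R_a\circ\xi_a=\xi_{F(a)}\circ DF_a$. Here $DF_a$ is the induced map on directions. The \emph{local degree} of $a$ is $\deg R_a$. The map has \emph{degree} $d$ if $R$ has $2d-2$ non-singular critical points, counted with multiplicity. It is \emph{geometrically finite} if each critical point has a finite orbit or a neighborhood on which the iterates of $R$ are normal.

Finally, $f_n$ \emph{converges} to $(F,R)$ if there are $A_{a,n}\in\PSL_2(\C)$ such that
\begin{itemize}
\item $A_{F(a),n}^{-1}\circ f_n\circ A_{a,n}\to R_a$ locally uniformly off $\Xi_a$;
\item for $b\neq a$, the maps $A_{a,n}^{-1}\circ A_{b,n}$ converge off one point to the constant $\xi_a(v)$, where $v$ is the direction from $a$ to $b$.
\end{itemize}

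\begin{theorem}[{\cite[Theorem 1.1]{LuoII}}]\label{thm:limit}
Let $[f_n]$ be a quasi post-critically finite degeneration in a hyperbolic component $\mathcal H\subseteq\M$ with connected Julia set. Then a subsequence converges to a geometrically finite rational map $(F,R)$ of degree $d$ on a tree of Riemann spheres. This subsequence converges in $\M$ if and only if $F$ fixes a vertex of local degree $d$.
\end{theorem}

Here is the idea. A sequence of Fatou points has exactly one scale at which it stays away from the Julia set while the Julia set does not collapse to a point. These scales are equivariant, so the critical orbits give a finite invariant set of scales, which spans a tree. The behavior of $f_n$ along an edge then follows from two counts, one of critical points and one of preimages (Lemma \ref{lem:edge}).

\subsection*{Sierpinski carpet Julia sets}
The only property of a carpet that we need is that its complementary components are infinitely many Jordan domains with pairwise disjoint closures.

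\begin{theorem}[{\cite[Theorem 1.2]{LuoII}}]\label{thm:carpet}
If the Julia sets in $\mathcal H$ are Sierpinski carpets, then every quasi post-critically finite degeneration in $\mathcal H$ has a subsequence that converges in $\M$.
\end{theorem}

Each edge of the tree gives a long annulus. We show that its core curve can be homotoped into a single Fatou component, relative to a finite marked set. If the post-critical set crosses the annulus, then the curve is homotopic to a degree one lift of itself, and we shorten it by pulling back (Proposition \ref{prop:levy}). The remaining edges are handled by a length--area estimate (Proposition \ref{prop:all}). The theorem then follows by counting preimages of three points.

\subsection*{Notes and discussions}
The overall plan is Luo's: span a tree by scales attached to critical orbits, study circles around periodic singular points, and play edge lengths against a Thurston obstruction. His proof goes through the Blaschke model of $\mathcal H$, quasi-invariant forests in the Fatou set, Carath\'eodory limits, and convex hulls in hyperbolic $3$-space. For Theorem \ref{thm:carpet} it also needs the Hausdorff limits of these forests, their landing angles, and a proof that the limits are disjoint \cite[\S\S5--6]{LuoII}. None of these is used here, and no result of \cite{LuoII} is assumed. We rely only on classical function theory, plane topology, and the basic properties of hyperbolic maps in \cite{CG93}.

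The language of \S\ref{sec:scales} is not new. Holes and rescaling limits come from \cite{DeM05,DF14,Kiwi15}, trees of spheres and their covers from \cite{Arf}, and the use of ultrafilters from \cite{LuoT,FG}. Lemmas \ref{lem:tree} and \ref{lem:count} are known in these settings, and the conclusion of Lemma \ref{lem:edge} is familiar for maps of the Berkovich line. We prove all three directly.

Proposition \ref{prop:levy} combines the intersection counting of \cite{PT98} with the principle that expansion excludes Levy cycles and periodic arcs \cite{HP,BD}. Proposition \ref{prop:all} contains a version of the necessity of Thurston's criterion (cf.\ \cite[Theorem B.4]{McM94}).

Dudko and Luo have proved McMullen's conjecture for components of disjoint type using a priori bounds from renormalization theory \cite{DL}. They also report an approach to the general case presented by Kahn. Our argument is limited to quasi post-critically finite sequences.

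\subsection*{Outline of the paper}
Scales and the counting lemmas are in \S\ref{sec:scales}. Theorem \ref{thm:limit} is proved in \S\ref{sec:limit}, and Theorem \ref{thm:carpet} in \S\ref{sec:carpet}.

\section{Scales and rescaling limits}\label{sec:scales}
In this section $(f_n)$ is an arbitrary sequence of rational maps of degree $d$. The main result is Lemma \ref{lem:edge}.

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. Limits are taken along $\omega$, and ``almost all $n$'' means all $n$ in a set belonging to $\omega$. Statements about sequences, including those written with $O(\cdot)$ or $\asymp$, are meant for almost all $n$. Every sequence in a compact metric space has a limit. Any finite number of these limits are ordinary limits along a common subsequence.

\subsection{Scales and positions}
A \emph{moving point} is a sequence $z=(z_n)$ in $\sph$, and we write $f(z)=(f_n(z_n))$. After labeling with multiplicity, there are $2d-2$ moving critical points, and each moving point has $d$ preimages.

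A \emph{scale} is a sequence $(A_n)$ in $\PSL_2(\C)$, where $(A_n)$ and $(B_n)$ are identified if $A_n^{-1}B_n$ converges in $\PSL_2(\C)$. For each scale $a$ choose a representative $(A_{a,n})$, with domain $\sph_a$. Another choice only changes the coordinate on $\sph_a$. The \emph{position} of $z$ at $a$ is
$$\pi_a(z)=\lim A_{a,n}^{-1}(z_n)\in\sph_a .$$

If $b\neq a$, the matrices $A_{a,n}^{-1}A_{b,n}$ converge projectively to a matrix of rank one. We call its image $\pi_a(b)\in\sph_a$ the position of $b$ at $a$. Its kernel is $\pi_b(a)$, so $A_{a,n}^{-1}A_{b,n}\to\pi_a(b)$ locally uniformly off $\pi_b(a)$. Hence every moving point $z$ satisfies
\begin{equation}\label{eq:star}
\pi_a(z)=\pi_a(b)\qquad\text{or}\qquad\pi_b(z)=\pi_b(a).
\end{equation}
If both equalities hold, we say that $z$ is \emph{enclosed} by $a$ and $b$. The alternative \eqref{eq:star} also holds with $z$ replaced by a scale $c\neq a,b$, as we see by taking $z_n=A_{c,n}(t)$ with $t$ generic.

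\begin{lem}\label{lem:tree}
Let $\Pi$ be a finite non-empty set of scales. For any scale $a$ put $\Xi_a=\{\pi_a(b):b\in\Pi-\{a\}\}$, and let
$$\RV=\Pi\cup\{a:|\Xi_a|\geq3\}.$$
Then $\RV$ is the vertex set of a finite tree $\RT$ such that, for each $a\in\RV$, the map $b\mapsto\pi_a(b)$ on $\RV-\{a\}$ induces a bijection $\xi_a$ from the components of $\RT-\{a\}$ to $\Xi_a$.
\end{lem}
\begin{proof}
Fix $a_0\in\Pi$. Choose coordinates so that $A_{a_0,n}=\mathrm{id}$ and $\infty\notin\Xi_{a_0}$. The rotation group of the sphere is compact, so each scale $a$ has a representative $z\mapsto u_{a,n}+r_{a,n}z$ with $r_{a,n}>0$. Think of it as a disk, and write $b\leq a$ if $r_{b,n}+|u_{b,n}-u_{a,n}|=O(r_{a,n})$.

This is a partial order, and $a_0$ is the largest element of $\Pi$. The scales above a given one can be written with a common center, so they are totally ordered. Any two scales have a least upper bound $b\vee c$, with center $u_{b,n}$ and radius $r_{b,n}+r_{c,n}+|u_{b,n}-u_{c,n}|$. For $b\ne a$, we have $\pi_a(b)=\lim (u_{b,n}-u_{a,n})/r_{a,n}$ if $b<a$, and $\pi_a(b)=\infty$ otherwise. Thus $b,c<a$ have the same position at $a$ exactly when $b\vee c<a$.

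It follows that $\RV=\{b\vee c:b,c\in\Pi\}$. This set is finite, and it is closed under $\vee$ because $b_1\vee\dots\vee b_k$ is the largest of the $b_1\vee b_i$. Join each vertex $a\neq a_0$ to the least vertex above it. This gives a tree in which $b,c$ lie in the same component of $\RT-\{a\}$ if and only if $\pi_a(b)=\pi_a(c)$. Vertices outside $\Pi$ have valence at least $3$. So the leaves are in $\Pi$, and each component of $\RT-\{a\}$ meets $\Pi$.
\end{proof}

\subsection{Counting critical points and preimages}
Let $a$ be a scale, and write $f_n\circ A_{a,n}$ as a ratio of homogeneous polynomials of degree $d$. Post-composing with a M\"obius map amounts to changing basis in the plane that they span. Choose an orthonormal basis $P_n,Q_n$ of this plane. The limits of $P_n$ and $Q_n$ are still orthonormal, so their ratio is not constant. We have found a scale $F(a)$ such that
$$A_{F(a),n}^{-1}\circ f_n\circ A_{a,n}=(P_n:Q_n),\qquad (P_n,Q_n)\to(Hp,Hq),$$
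where $p,q$ are coprime and $R_a=p/q$ is non-constant.

The zeros of $H$ are the \emph{holes} at $a$, and off the holes the maps converge locally uniformly to $R_a$. Any target scale other than $F(a)$ gives a constant limit, so $F(a)$ is unique. For $x\in\sph_a$, let $h_a(x)$ be the order of $H$ at $x$, and let $k_a(x)\geq1$ be the local degree of $R_a$ at $x$.

\begin{lem}\label{lem:count}
Let $x\in\sph_a$, and let $w$ be a moving point.
\begin{enumerate}
\item Exactly $2h_a(x)+k_a(x)-1$ critical points have position $x$ at $a$.
\item The number of preimages of $w$ with position $x$ at $a$ is $h_a(x)+k_a(x)$ if $R_a(x)=\pi_{F(a)}(w)$, and $h_a(x)$ otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
In a generic affine coordinate, $P_n'Q_n-P_nQ_n'\to H^2(p'q-pq')$. If $A_{F(a),n}^{-1}(w_n)=w'_n\to w'$, then $P_n-w_n'Q_n\to H(p-w'q)$. Both limits are non-zero, so the zeros converge with multiplicity.
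\end{proof}

\begin{lem}\label{lem:edge}
Suppose that the scales $a\neq b$ enclose no critical point. Put $x=\pi_a(b)$ and $y=\pi_b(a)$. Then $F(a)\neq F(b)$, and
$$R_a(x)=\pi_{F(a)}(F(b)),\qquad R_b(y)=\pi_{F(b)}(F(a)),\qquad k_a(x)=k_b(y).$$
Moreover, if $z$ is enclosed by $a$ and $b$, then $f(z)$ is enclosed by $F(a)$ and $F(b)$.
\end{lem}
\begin{proof}
Write $k=k_a(x)$, $k'=k_b(y)$ and $h=h_a(x)+h_b(y)$. Each critical point satisfies exactly one of the equalities \eqref{eq:star}. Lemma \ref{lem:count}(1) gives $2d-2=2h+k+k'-2$, that is,
$$d=h+\tfrac12(k+k').$$

Let $w$ be any moving point with $\pi_{F(a)}(w)\neq R_a(x)$. Each of its $d$ preimages satisfies at least one of the equalities \eqref{eq:star}. By Lemma \ref{lem:count}(2), $d\leq h+k'$ if $\pi_{F(b)}(w)=R_b(y)$, and $d\leq h$ otherwise. The second case is impossible. Hence $k\leq k'$, and $\pi_{F(b)}(w)=R_b(y)$ for every such $w$.

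Taking $w_n=A_{F(a),n}(t)$ and varying $t$, we get $F(a)\neq F(b)$ and $\pi_{F(b)}(F(a))=R_b(y)$. Exchanging $a$ and $b$ gives $k=k'$ and the other identity. Now $d=h+k'$, so no preimage of $w$ satisfies both equalities. This and the symmetric statement prove the last assertion.
\end{proof}

\section{Limits on trees of Riemann spheres}\label{sec:limit}
In this section we prove Theorem \ref{thm:limit}. We use only \eqref{eq:qpcf} and the connectedness of the Julia sets, which makes all Fatou components simply connected.

We need one distortion estimate. By Koebe's theorem, the hyperbolic density of a simply connected domain $U\subsetneq\C$ is at least $1/(2\operatorname{dist}(z,\partial U))$. So if $z,w\in U$ are at hyperbolic distance at most $K$, then
\begin{equation}\label{eq:koebe}
e^{-2K}\leq\frac{|w-\zeta|}{|z-\zeta|}\leq e^{2K}\qquad\text{for all }\zeta\in\C-U.
\end{equation}

\subsection{The scale of a Fatou point}
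Let $J_a\subseteq\sph_a$ be the set of positions at $a$ of moving points in the Julia set. It is the Hausdorff limit of $A_{a,n}^{-1}(J(f_n))$, so it is compact and connected. Julia sets are completely invariant, so Lemma \ref{lem:count}(2) gives
\begin{equation}\label{eq:J}
J_a=\{\text{holes at }a\}\cup R_a^{-1}(J_{F(a)}).
\end{equation}
Applying \eqref{eq:star} to a Julia point whose position at $b$ is not $\pi_b(a)$, we get
\begin{equation}\label{eq:sing}
\pi_a(b)\in J_a\qquad\text{if $b\neq a$ and $J_b$ is infinite.}
\end{equation}

\begin{defn}
A moving point $z$ \emph{lives at} $a$ if $J_a$ is infinite and $\pi_a(z)\notin J_a$.
\end{defn}

\begin{lem}\label{lem:scale}
A moving point $z$ in the Fatou set lives at a unique scale $\sigma(z)$. Moreover:
\begin{enumerate}
\item if $b\neq\sigma(z)$ and $J_b$ is infinite, then $\pi_b(z)=\pi_b(\sigma(z))\in J_b$;
\item $\sigma(f(z))=F(\sigma(z))$;
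\item if $\rho(z_n,w_n)=O(1)$, then $\sigma(w)=\sigma(z)$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose coordinates in which $z_n=0$, the Julia set contains $\infty$, and its Euclidean distance from $0$ is $1$. They define a scale $a$. The continuum $J_a$ contains $\infty$ and a point of the unit circle, but not $0$. So $z$ lives at $a$.

If $b\neq a$ and $J_b$ is infinite, then $\pi_a(z)\neq\pi_a(b)$ by \eqref{eq:sing}. Hence $\pi_b(z)=\pi_b(a)\in J_b$ by \eqref{eq:star} and \eqref{eq:sing}. This proves uniqueness and (1).

By \eqref{eq:J}, $J_{F(a)}$ is infinite and $\pi_a(z)$ is not a hole. So $\pi_{F(a)}(f(z))=R_a(\pi_a(z))$, which is not in $J_{F(a)}$. This proves (2).

For (3), \eqref{eq:koebe} shows that in the chosen coordinates $w_n$ stays bounded and at a definite distance from the Julia set.
\end{proof}

\subsection{The tree and its dynamics}\label{subsec:tree}
Fix a finite family of moving points, the \emph{generators}, which contains the critical points and whose members all satisfy a bound of the form \eqref{eq:qpcf}. The critical points alone suffice for Theorem \ref{thm:limit}. Let $m\geq1$ be a common multiple of the $q_i$ that exceeds all the $l_i$. By the Schwarz lemma there is a constant $K$ such that, for each generator $z$,
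\begin{equation}\label{eq:m}
\rho\bigl(f_n^{j}(z_n),f_n^{j+m}(z_n)\bigr)\leq K\qquad\text{for all }j\geq m.
\end{equation}
The \emph{marked points} are the points $f^j(z)$ with $z$ a generator and $0\leq j<2m$. Let $Z$ be the set of marked points, and put $\Pi=\sigma(Z)$. By \eqref{eq:m} and Lemma \ref{lem:scale}, $F(\Pi)\subseteq\Pi$. Let $\RT$, $\RV$ and $\xi_a$ be given by Lemma \ref{lem:tree}.

\begin{lem}\label{lem:marked}
Let $a\in\RV$.
\begin{enumerate}
\item $J_a$ is infinite and contains $\Xi_a$.
\item For $z\in Z$, we have $\pi_a(z)\notin J_a$ if $\sigma(z)=a$, and $\pi_a(z)=\pi_a(\sigma(z))\in\Xi_a$ otherwise.
\item $\Xi_a$ contains the holes at $a$. If $a\notin\Pi$, it also contains the critical points of $R_a$.
\item The ends of an edge enclose no marked point.
\end{enumerate}
\end{lem}
\begin{proof}
The inclusion in (1) is \eqref{eq:sing}. If $a\notin\Pi$, it shows that the continuum $J_a$ has at least three points. Part (2) follows from Lemma \ref{lem:scale}(1). By Lemma \ref{lem:count}(1), holes and critical points of $R_a$ are positions of moving critical points. Since holes lie in $J_a$, (2) gives (3). Finally, if $\sigma(z)$ is on the $a$-side of an edge $[a,b]$, then $\pi_a(z)\neq\pi_a(b)$ by (1) and (2).
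\end{proof}

Thus Lemma \ref{lem:edge} applies to every edge.

\begin{lem}\label{lem:invariant}
For $a\in\RV$, we have $R_a(\Xi_a)\subseteq\Xi_{F(a)}$ and $F(a)\in\RV$.
\end{lem}
\begin{proof}
First note that
\begin{equation}\label{eq:three}
|R_b(\Xi_b)|\geq3\qquad\text{for }b\in\RV-\Pi.
\end{equation}
Otherwise $R_b(\Xi_b)$ lies in a two-point set, which contains all critical values by Lemma \ref{lem:marked}(3). By Riemann--Hurwitz this set has just two preimages, whereas $|\Xi_b|\geq3$.

Let $[a,b]$ be an edge. We show that $R_a(\pi_a(b))=\pi_{F(a)}(F(b))$ belongs to $\Xi_{F(a)}$, by induction on the number of vertices on the $b$-side of the edge. This is clear if $b\in\Pi$, since then $F(b)\in\Pi$. Otherwise \eqref{eq:three} gives a neighbor $b'\neq a$ of $b$ with
$$R_b(\pi_b(b'))\neq R_b(\pi_b(a))=\pi_{F(b)}(F(a)).$$
By induction, the left side equals $\pi_{F(b)}(c)$ for some $c\in\Pi-\{F(b)\}$. Then $c\neq F(a)$, and \eqref{eq:star} gives $\pi_{F(a)}(F(b))=\pi_{F(a)}(c)\in\Xi_{F(a)}$.

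This proves the inclusion. If $a\in\Pi$, then $F(a)\in\Pi$. If not, then $|\Xi_{F(a)}|\geq3$ by \eqref{eq:three}. In both cases $F(a)\in\RV$.
\end{proof}

Extend $F$ to $\RT$ by mapping each edge $[a,b]$ homeomorphically onto the arc $[F(a),F(b)]$. By Lemma \ref{lem:edge}, this arc is non-degenerate and $R_a\circ\xi_a=\xi_{F(a)}\circ DF_a$. So $(F,R)$ is a rational map on a tree of Riemann spheres.

\begin{prop}\label{prop:gf}
The map $(F,R)$ has degree $d$ and is geometrically finite.
\end{prop}
\begin{proof}
A point $x\in\sph_a-\Xi_a$ is not a hole, so it is the position of exactly $k_a(x)-1$ moving critical points. Each moving critical point $c$ has a non-singular position at exactly one vertex, namely $\sigma(c)$. Hence $R$ has $2d-2$ non-singular critical points.

These points lie in the open set $\Omega=\bigcup_{a\in\RV}(\sph_a-J_a)$. By \eqref{eq:J}, $R(\Omega)\subseteq\Omega$. Each $J_a$ is infinite, so the iterates of $R$ are normal on $\Omega$ by Montel's theorem. The other critical points lie in the finite invariant set $\bigcup_{a\in\RV}\Xi_a$.
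\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Before making the construction, pass to a subsequence so that $[f_n]$ either converges in $\M$ or has no convergent subsequence. After making it, pass to a further subsequence along which the following converge to their $\omega$-limits for all $a,b\in\RV$: the coefficients of $A_{F(a),n}^{-1}f_nA_{a,n}$ and of $A_{a,n}^{-1}A_{b,n}$, and the listed fixed points in the coordinate $A_{a,n}$. Since the holes are singular, this subsequence converges to $(F,R)$. Proposition \ref{prop:gf} gives the first assertion.

If $F(a)=a$ and $\deg R_a=d$, then $A_{a,n}^{-1}f_nA_{a,n}\to R_a$ in $\Rat_d$, and the listed fixed points converge too. So the subsequence converges in $\M$.

Conversely, suppose that it converges in $\M$. By our first reduction, $[f_n]$ converges along $\omega$. Suitable conjugates of $f_n$ then converge in $\Rat_d$, and this gives a scale $o$ with $F(o)=o$ and $\deg R_o=d$. We must show that $o\in\RV$.

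Repelling cycles and attracting neighborhoods of $R_o$ persist under perturbation. So $J_o$ is infinite and contains no attracting periodic point of $R_o$. Suppose that $o\notin\RV$, so that $o\notin\Pi$ and $|\Xi_o|\leq2$. Every iterate of a moving critical point lives at a scale in $\Pi$. By Lemma \ref{lem:scale}(1), $\Xi_o$ therefore contains all critical orbits of $R_o$, and $\Xi_o\subseteq J_o$. As $R_o$ has at least two distinct critical points, $\Xi_o$ consists of two critical points and is forward invariant. One of them is periodic, hence superattracting. This is a contradiction.
\end{proof}

\section{Boundedness for Sierpinski carpet Julia sets}\label{sec:carpet}
In this section the Julia sets are Sierpinski carpets, and we prove Theorem \ref{thm:carpet}. Recall from \cite{CG93} that for a hyperbolic map every Fatou orbit converges to an attracting cycle, every attracting cycle attracts a critical point, and the Julia set has zero area.

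We begin by adding generators. Let $W$ be the union of the finitely many Fatou components of $f_n$ that meet a critical orbit. Every Fatou component eventually maps into $W$, and there are infinitely many components. So the inclusions $W\subseteq f_n^{-1}(W)\subseteq f_n^{-2}(W)$ are strict. Hence there are moving points $z^1,z^2,z^3$, in three different Fatou components, which $f_n^2$ maps into the critical orbits. These points and their preimages satisfy bounds of the form \eqref{eq:qpcf}. We add all of them to the generators, and take $m$, $K$, $Z$ and $\RT$ as in \S\ref{subsec:tree}.

For a given $n$ we drop the index and use the following notation:
\begin{itemize}
\item $g=f^m$;
\item $\U$ is the union of the Fatou components that meet $Z$;
\item $P$ is the closure of the forward orbit of $Z$;
\item $N=\{u:\rho(u,Z)<K+1\}$.
\end{itemize}
Both $\U$ and $P$ are forward invariant. The set $P$ is a countable compact subset of $\U$, and contains the attracting cycles and the critical values of all iterates. By \eqref{eq:m}, $N$ contains the finite set $Z'=Z\cup f(Z)\cup\dots\cup f^m(Z)$.

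\subsection{Confined curves}
In this subsection $n$ is fixed. Homotopies of closed curves are free homotopies.

\begin{defn}
A closed curve in $\sph-Z$ is \emph{confined} if it is homotopic in $\sph-Z$ to a curve in a Fatou component.
\end{defn}

There is $\eta>0$ such that every closed curve in $\sph-Z$ of spherical length less than $\eta$ is confined. Indeed, a short curve either lies in the Fatou component of a marked point or lies in a disk that misses $Z$.

The next lemma lets us lift homotopies even though $Z$ is not invariant.

\begin{lem}\label{lem:lift}
Let $C$ be a closed curve in $\sph-N$, homotopic to $C_0$ in $\sph-Z$. Let $1\leq j\leq m$, and let $C'$ be a closed curve with $f^j\circ C'=C$. Then $C'$ is homotopic in $\sph-Z$ to a curve $C_0'$ with $f^j\circ C_0'=\psi\circ C_0$, where $\psi$ is a homeomorphism of $\sph$ supported in $N$. In particular, if $C$ is confined, so is $C'$.
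\end{lem}
\begin{proof}
The image $T$ of the homotopy is compact and misses $Z$. Each component of $N$ contains a marked point, and hence an open set disjoint from $T$. So there is a homeomorphism $\psi$, compactly supported in $N$, such that $\psi^{-1}$ moves the finite set $Z'$ off $T$. Composing the homotopy with $\psi$ gives a homotopy from $C$ to $\psi\circ C_0$ in $\sph-Z'$.

Since $Z'$ contains the critical values of $f^j$, this homotopy lifts to one starting at $C'$. The lift avoids $Z$ because $f^j(Z)\subseteq Z'$. For the last assertion, note that $\psi$ preserves every Fatou component.
\end{proof}

\begin{prop}\label{prop:levy}
Let $C$ be a closed curve in $\sph-N$. Suppose that there is a closed curve $C'$, homotopic to $C$ in $\sph-Z$, with $g\circ C'=C$. Then $C$ is confined.
\end{prop}
\begin{proof}
The set $\{u:\rho(u,P)\leq K+1\}$ is compact in $\U$, is forward invariant, and contains $N$. Let $X$ be its complement. Then $g^{-1}(X)\subseteq X$, and $\{X,\U\}$ is an open cover of $\sph$.

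Measure lengths in the hyperbolic metric of $\sph-P$, which is comparable to the spherical metric on $X$. The map $g:\sph-g^{-1}(P)\to\sph-P$ is a covering, and $g^{-1}(P)\supsetneq P$. By the Schwarz lemma, $g$ expands lengths by a factor at least $\lambda>1$ on the compact set $g^{-1}(\overline X)$.

A \emph{chain} is a curve homotopic to $C$ in $\sph-Z$, subdivided into finitely many arcs, each designated as a \emph{jump} or a \emph{step}. Jumps must lie in $\U$. Steps must be rectifiable and lie in $X$. Any smooth curve homotopic to $C$ can be subdivided in this way. Let $k$ be the least number of jumps in a chain. Let $L$ be the infimum of the total length of the steps, over all chains with $k$ jumps.

Take a chain $C_0$ with $k$ jumps, and apply Lemma \ref{lem:lift} with $j=m$. The homeomorphism $\psi$ fixes the steps and preserves $\U$. The lift $C_0'$ is homotopic to $C'$, hence to $C$. Steps lift to steps that are shorter by the factor $\lambda$. Each jump lifts to an arc in some Fatou component $V$. If $V\not\subseteq\U$, then $V$ is a simply connected subset of $X$ without marked points, so the arc can be replaced by a step. This would give a chain with fewer than $k$ jumps. Hence every jump lifts to a jump, and $L\leq L/\lambda$. Therefore $L=0$.

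If $k=0$, then $C$ is homotopic to arbitrarily short curves, so it is confined. Suppose that $k\geq1$. The finitely many components of $\U$ have disjoint closures. So a chain whose steps have sufficiently small total length has all its jumps in one component $U$, and lies as close to $\overline U$ as we wish. The Jordan curve $\partial U$ has an annular neighborhood disjoint from $Z$. Through it we can push the chain into $U$.
\end{proof}

\subsection{The annulus of an edge}
Let $a\neq b$ be vertices. Choose moving points $p,p'$ in the Julia set with $\pi_b(p)\neq\pi_b(a)$ and $\pi_a(p')\neq\pi_a(b)$. By \eqref{eq:star}, they have distinct positions at every vertex of $[a,b]$. So all these vertices have representatives sending $0,\infty$ to $p,p'$, and these representatives differ by dilations. In particular we may assume that
$$A_{b,n}(z)=A_{a,n}(\varepsilon_nz),\qquad 0<\varepsilon_n\to0 .$$
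We call $z=A_{a,n}^{-1}$ a \emph{normal coordinate} for $[a,b]$, and put $\ell_n[a,b]=\log(1/\varepsilon_n)$. This number is twice the logarithm of the norm of $A_{a,n}^{-1}A_{b,n}$ in $\mathrm{SL}_2(\C)$. So, up to $O(1)$, it is independent of the choices and additive along arcs of $\RT$.

For an edge $e=[a,b]$, let $\delta(e)$ be the common local degree in Lemma \ref{lem:edge}. In a normal coordinate, define
$$\A_e(r)=\{\varepsilon_n/r\leq|z|\leq r\}.$$
A \emph{core curve} is a Jordan curve in the interior of this annulus that separates its boundary circles. A different normal coordinate changes the coordinates at $a$ and $b$ by convergent sequences. So its annulus with a sufficiently small parameter is an essential subannulus of $\A_e(r)$.

By Lemma \ref{lem:marked}, marked points living on the $a$-side of $e$ satisfy $1/|z|=O(1)$, and the others satisfy $|z|=O(\varepsilon_n)$. Since $0$ and $\infty$ are in the Julia set, \eqref{eq:koebe} gives the same bounds for the corresponding parts of $N$. Hence
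$$\A_e(r)\cap N=\emptyset\qquad\text{for small }r,$$
and the core curves divide $Z$ according to the two sides of $e$. All vertices of valence at most $2$ are in $\Pi$, so different edges divide $Z$ differently. Their core curves are therefore not homotopic in $\sph-Z$. We call $e$ \emph{confined} if its core curves, for small $r$, are confined for almost all $n$.

\begin{lem}\label{lem:cover}
For every edge $e$,
$$\delta(e)\,\ell_n(e)=\sum_{e'\subseteq F(e)}\ell_n(e')+O(1).$$
For small $r$ and each edge $e'\subseteq F(e)$, some core curve of $\A_e(r)$ covers a core curve of $\A_{e'}(r)$ with degree $\delta(e)$.
\end{lem}
\begin{proof}
Write $e=[a,b]$ and $\delta=\delta(e)$. Let $\varphi_n$ be $f_n$ in normal coordinates for $[a,b]$ and $[F(a),F(b)]$, with parameters $\varepsilon_n$ and $\varepsilon_n'$. By Lemma \ref{lem:edge}, $R_a$ has a zero of order $\delta$ at $0$, and no zero or pole of $\varphi_n$ is enclosed by $a$ and $b$. So for small $r$, each zero or pole has modulus at least $2r$ or at most $\varepsilon_n/(2r)$.

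Factoring $\varphi_n$, we get $|\varphi_n(z)|\asymp\kappa_n|z|^j$ on $\A_e(r)$, where $\kappa_n>0$ and $j$ is the winding number of $\varphi_n$ on $|z|=r$. On this circle $\varphi_n\to R_a$, so $j=\delta$ and $\kappa_n\asymp1$. On the circle $|z|=1/r$ we have $\varphi_n(\varepsilon_nz)/\varepsilon_n'\to R_b(z)$. Hence $\varepsilon_n'\asymp\varepsilon_n^\delta$, which gives the formula.

The middle circle $\Gamma$ of $e'$ in the target coordinate has a radius $t_n$ with $t_n\to0$ and $t_n/\varepsilon_n'\to\infty$. So $\varphi_n^{-1}(\Gamma)\cap\A_e(r)$ avoids the boundary circles and separates them. It contains no critical point, so it is a finite union of disjoint Jordan curves, one of which is a core curve. The winding number of $\varphi_n$ on this curve is $\delta$.
\end{proof}

\begin{lem}\label{lem:free}
If $e$ is not confined, then $\A_e(r)\cap P=\emptyset$ for small $r$.
\end{lem}
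\begin{proof}
Let $S=\{u\in\U:\rho(u,g(u))\leq K\}$. By the Schwarz lemma, $g(S)\subseteq S$. If $y\in S$ and $u$ lies on the geodesic from $y$ to $g(y)$, then
$$\rho(u,g(u))\leq\rho(u,g(y))+\rho(y,u)\leq K.$$
Together with \eqref{eq:m}, this shows that each point in the forward orbit of $Z$ either is in $Z$ or is joined to $Z$ by a path in $S$. Since $Z$ misses $\A_e(t)$ for small $t$, it suffices to show that $S$ misses $\partial\A_e(t)$ for some small $t$. Then $P$ misses $\A_e(r)$ for all $r<t$.

Suppose not. Exchanging the ends of $e$ if necessary, there are arbitrarily small $t$ such that $S$ meets the circle $|z|=t$ for almost all $n$. Take limits of the coefficients of $g_n$ in the coordinate $z$. Then $g_n$ converges locally uniformly off a finite set to a rational map $G$, possibly constant. By \eqref{eq:koebe} with $\zeta=0$, there are non-zero points $u$ arbitrarily close to $0$ with
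$$e^{-2K}|u|\leq|G(u)|\leq e^{2K}|u|.$$
So $G$ has a simple zero at $0$.

A small circle $C$ around $0$ therefore has a closed lift under $G$ that winds once around $0$. For almost all $n$, it has a nearby closed lift $C'$ under $g_n$. If $C$ is small enough, both curves lie in an annulus $\A_e(r)$ that misses $N$, and they are homotopic there. By Proposition \ref{prop:levy}, $e$ is confined. This is a contradiction.
\end{proof}

\subsection{All edges are confined}
\begin{prop}\label{prop:all}
Every edge of $\RT$ is confined.
\end{prop}
\begin{proof}
Suppose that the set $E$ of unconfined edges is non-empty. By Lemmas \ref{lem:lift} and \ref{lem:cover}, if $e\in E$ and $e'\subseteq F(e)$, then $e'\in E$. For $e\in E$, put
$$v_e=\lim\frac{\ell_n(e)}{\max_{e'\in E}\ell_n(e')}\in[0,1].$$
Then $\delta(e)v_e=\sum_{e'\subseteq F(e)}v_{e'}$, and $v_{e_0}=1$ for some $e_0$. Call $I=(e_0,\dots,e_j)$ an \emph{itinerary} if $e_{i+1}\subseteq F(e_i)$ for all $i<j$, and put $\Delta(I)=\delta(e_0)\cdots\delta(e_{j-1})$. Iterating the linear relation gives, for every $j$,
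\begin{equation}\label{eq:lower}
\sum_I\frac1{\Delta(I)}\geq\sum_I\frac{v_{e_j}}{\Delta(I)}=1,
\end{equation}
where the sums are over the itineraries of length $j$ starting at $e_0$.

Now fix a small $r$, and fix one $n$ for which the core curves of $\A_e=\A_e(r)$, $e\in E$, are unconfined and the conclusions of the previous subsection hold. Let $\Gamma_e$ be the middle circle of $\A_e$, and let $\mu>0$ be the least modulus of these annuli.

Homotopies in $\sph-P$ lift under $f$ to homotopies in $\sph-P$. So Lemma \ref{lem:cover}, applied $j$ times, associates to $I$ a component $\gamma_I$ of $f^{-j}(\Gamma_{e_j})$. It has degree $\Delta(I)$, and $f^i(\gamma_I)$ is homotopic to $\Gamma_{e_i}$ in $\sph-P$ for each $i$, up to orientation. In particular, $\gamma_I$ determines $I$.

The component of $f^{-j}(\A_{e_j})$ containing $\gamma_I$ is an annulus of modulus at least $\mu/\Delta(I)$. Its core curves are unconfined, so they have spherical length at least $\eta$. By the length--area inequality, its spherical area is at least $\eta^2\mu/\Delta(I)$. Distinct itineraries with the same last edge give disjoint annuli. With \eqref{eq:lower}, we obtain
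$$\sum_{e\in E}\area\bigl(f^{-j}(\A_e)\bigr)\geq\eta^2\mu\qquad\text{for all }j.$$

But each $\A_e$ is compact and contains no attracting periodic point, so a Fatou orbit visits it only finitely often. The Julia set has zero area. By dominated convergence, the left side tends to $0$ as $j\to\infty$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:carpet}]
A closed curve in a Fatou component $U$ has winding number zero with respect to any two points outside $U$. So a Jordan curve that is homotopic into $U$ in $\sph-Z$ does not separate $Z-U$. By Proposition \ref{prop:all}, each edge of $\RT$ therefore has a side whose marked points all lie in one Fatou component. Direct the edge away from such a side. As $\RT$ is a finite tree, there is a vertex $o$ toward which all incident edges point.

Marked points with the same position at $o$ lie in the same Fatou component. If the position is singular, this is the choice of $o$. If not, the position is outside $J_o$, and has a disk neighborhood that misses the Julia set.

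For $i=1,2,3$, let $Y_i\subseteq\sph_o$ be the set of positions of the preimages of $z^i$. These preimages are marked, and preimages of different $z^i$ lie in different Fatou components. So the sets $Y_i$ are pairwise disjoint. By Lemma \ref{lem:count}(2),
$$Y_i=\{\text{holes at }o\}\cup R_o^{-1}\bigl(\pi_{F(o)}(z^i)\bigr).$$
Hence there are no holes at $o$, so $\deg R_o=d$. Also, $z^1,z^2,z^3$ have distinct positions at $F(o)$. They have distinct positions at $o$ as well, and by \eqref{eq:star} three points cannot have distinct positions at two different scales. Thus $F(o)=o$.

It follows that $A_{o,n}^{-1}f_nA_{o,n}\to R_o$ in $\Rat_d$ along a subsequence. Along a further subsequence the listed fixed points converge, and so $[f_n]$ converges in $\M$.
\end{proof}

\end{document}
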